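\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{The least dimension of a stably neighborly embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding of a manifold in $\bR^N$ is $k$-neighborly if any $k$ points form the exact contact set of a supporting hyperplane. It is stably $k$-neighborly if this property survives small smooth perturbations. Vassiliev's stable version of a problem of Perles asks for the least possible $N=N(d,k)$ for the $d$-dimensional ball. We prove that $N(d,k)$ has order $kd^r+k^{2+1/r}$ when $d^{r-1}\leq k<d^r$, with constants depending only on $r$. The same holds for every closed $d$-manifold. In particular the order is $kd+k^3$ for $k<d$, whereas Vassiliev's lower bound is linear in $k$. In the remaining range $d=k^{o(1)}$ we find the asymptotics of $\log N(d,k)$. Together these results determine $N(d,k)$ up to a factor $k^{o(1)}$ for all $d$.
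\end{abstract}

\tableofcontents

\section{Introduction}

Let $d$ and $k$ be positive integers and let $M$ be a compact smooth $d$-manifold, possibly with boundary. A smooth map $f:M\to\bR^N$ is \textit{$k$-neighborly} if for every set $S\subset M$ of $k$ points there is an affine function $L$ on $\bR^N$ such that
$$L\circ f=0\text{ on }S\qquad\text{and}\qquad L\circ f>0\text{ on }M\setminus S.$$
It is \textit{stably $k$-neighborly} if, for some $m$, all smooth maps sufficiently close to $f$ in $C^m$ are $k$-neighborly. The basic example is the moment curve $(x,x^2,\dots,x^{2k})$. We write $N(M,k)$ for the least $N$ such that $M$ has a stably $k$-neighborly embedding in $\bR^N$, and $N(d,k)$ when $M$ is the closed ball. How large is $N(d,k)$?

Without the stability requirement this is a problem of Perles, see \cite{KW}. For that problem, counting parameters gives a lower bound of order $kd$, and Kalai and Wigderson \cite{KW} gave the upper bound $2k(k-1)d$. The stable problem is due to Vassiliev \cite{V}, who used characteristic classes to prove a lower bound that is asymptotically $2kd-d$. We know of no earlier lower bound that grows faster than $kd$. In this paper we find the order of magnitude in the stable problem, and it is in general much larger than $kd$.

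\subsection*{Approach through ideals of jets}
When $k$ points collapse to the origin, the ideal of polynomials vanishing on them tends to an ideal $I$ of codimension $k$. Measures that are nonnegative away from the points tend, after normalization, to functionals on jets that are nonnegative on squares of elements of $I$. We construct embeddings that detect all such functionals. The cost turns out to be $k$ times the largest possible number of generators of $I$.

The idea of letting points collapse and counting the dimension of the limits comes from the construction of $k$-regular maps by Buczy\'nski, Januszkiewicz, Jelisiejew and Micha\l ek \cite{BJJM}. In our problem the positive part of a measure may have arbitrarily many atoms, and the set of limits is in general too large for a generic projection to give the right order. We use instead quadratic expressions in generic functions, arranged along antidiagonals as in the work on quantum state determination \cite{CMW,Ch}.

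\subsection*{Summary of the main results}

\begin{theorem}[The polynomial range]\label{thm_large}
Let $d\geq2$ and $k\geq1$, and let $r$ be the integer with $d^{r-1}\leq k<d^r$. Then
$$c_r\big(kd^r+k^{2+1/r}\big)\leq N(d,k)\leq 36\big(kd^r+k^{2+1/r}\big),\qquad c_r=\tfrac18(4r+4)^{-r-1}.$$
The same bounds hold for $N(M,k)$, for every closed $d$-manifold $M$, with $36$ replaced by $36\cdot3^r$.
\end{theorem}

Table \ref{tab} displays the first cases. At $k=d$ the order is $k^2d$, so a stable embedding cannot improve there on the order of the Kalai--Wigderson bound.

\begin{table}[h!]
\caption{The order of $N(d,k)$ for $k\leq d^3$.}\label{tab}
\begin{tabular}{c|c}
\hline
\textbf{Range of $k$} & \textbf{Order of $N(d,k)$}\\
\hline
$1\leq k\leq d^{1/2}$ & $kd$\\
$d^{1/2}\leq k\leq d$ & $k^3$\\
$d\leq k\leq d^{4/3}$ & $kd^2$\\
$d^{4/3}\leq k\leq d^2$ & $k^{5/2}$\\
$d^2\leq k\leq d^{9/4}$ & $kd^3$\\
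$d^{9/4}\leq k\leq d^3$ & $k^{7/3}$\\
\hline
\end{tabular}
\end{table}

The constant $c_r$ deteriorates when $\log d$ is small compared with $\log k$. To describe this range, put
$$h(x):=(1+x)\log(1+x)-x\log x,\qquad \psi(t):=h\big(2h^{-1}(t)\big).$$
The function $h$ is an increasing bijection of $[0,\infty)$.

\begin{theorem}[The subpolynomial range]\label{thm_small}
Let $k\to\infty$, and let $d=d(k)\geq1$ satisfy $\log d=o(\log k)$. Then
$$\log N(d,k)=d\,\psi\Big(\frac{\log k}{d}\Big)+o(\log k).$$
\end{theorem}

Thus in this range $N(d,k)=k^{1+o(1)}$ if $d/\log k\to0$, and $N(d,k)=k^{2+o(1)}$ if $d/\log k\to\infty$. If $d/\log k\to c\in(0,\infty)$, the exponent is $c\,\psi(1/c)$, which lies strictly between $1$ and $2$.

We do not find the sharp constants in Theorem \ref{thm_large}, and Theorem \ref{thm_small} leaves a factor $k^{o(1)}$ undetermined. Our lower bounds use stability in an essential way and say nothing about Perles' original problem.

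\subsection*{Why collapsing points are expensive -- a first example}
Take $k=d+1$ and let $S=\{0,e_1,\dots,e_d\}$. A nonnegative polynomial of degree at most $3$ has degree at most $2$. Its zero set is then an affine subspace, so if it vanishes on $S$ it is zero. By duality, \textit{every} linear functional on cubic polynomials is given by a measure that is nonnegative outside $S$. Shrinking such measures to a point, we approximate every combination of derivatives of order at most $3$ at that point.

If one of these combinations annihilates $1,f_1,\dots,f_N$, then a nearby measure annihilates a small perturbation of these functions. That perturbation has no supporting hyperplane at the shrunken copy of $S$. Hence
$$N(d,d+1)+1\geq\binom{d+3}{3},$$
although $d+1$ points depend on only $d(d+1)$ parameters. A similar gap separates the cactus rank of a general cubic form from its rank \cite{BR}. Section \ref{sec_lower} gives this argument in full and in general.

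\subsection*{Plan of the paper}
\textbf{Section \ref{sec_setting}} fixes notation and lists the results that we quote. \textbf{Section \ref{sec_limits}} reduces the construction of stable embeddings to a question about ideals. \textbf{Section \ref{sec_lower}} contains the lower bound used for both theorems. We prove Theorem \ref{thm_large} in \textbf{Section \ref{sec_large}} and Theorem \ref{thm_small} in \textbf{Section \ref{sec_small}}.

\section{The setting}\label{sec_setting}

\subsection*{Notation}
We put $\bN=\{0,1,2,\dots\}$. Logarithms are natural.

\textbf{Polynomials.} We write $R=\bR[x_1,\dots,x_d]$ and $\fm=(x_1,\dots,x_d)$. The polynomials of degree at most $s$ form the space $\cP_s$. The \textit{colength} of an ideal $I$ is $\dim_\bR R/I$. The monomials outside a monomial ideal are its \textit{standard} monomials. We let $\mu=\mu(d,k)$ be the largest number of minimal monomial generators of a proper monomial ideal of colength at most $k$. Each such generator is a variable times a standard monomial, and $\fm$ has $d$ generators. Hence
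\begin{equation}\label{eq_mu_trivial}
d\leq\mu\leq dk.
\end{equation}

\textbf{Measures.} Let $B(t)$ be the closed ball of radius $t\in(0,1]$ about the origin of $\bR^d$. The norm $\|F\|_{C^m}$ is the maximum of $|\partial^\alpha F|$ over this ball and over $|\alpha|\leq m$. Let $\cM(t)$ be the set of finite signed measures on $B(t)$ that are nonnegative outside some set $S\subset B(t)$ of $k$ points. We write
$$\lambda(F):=\int F\,d\lambda,\qquad \|\lambda\|:=\max_{|\alpha|\leq2k}|\lambda(x^\alpha)|,\qquad w_S(x):=\prod_{a\in S}|x-a|^2.$$

\textbf{Entropy.} The Shannon entropy is denoted by $H$, and $H_2(p)=-p\log p-(1-p)\log(1-p)$. The \textit{thinning} of an $\bN^d$-valued random vector $X$ is the vector $Y$ whose coordinates, given $X$, are independent and binomial with parameters $(X_i,\frac12)$.

\subsection*{Preliminaries}
We use the following known facts.

\textbf{Semi-algebraic sets} (see \cite{BCR}). Closures and images of semi-algebraic sets are semi-algebraic, and these operations do not raise the dimension. If a semi-algebraic map has an image of dimension at most $a$ and fibers of dimension at most $b$, its domain has dimension at most $a+b$. We will use this consequence:
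\begin{quote}
$(\ast)$ Let $Z\subset\cY\times\bR^D$ be semi-algebraic. If for every $\lambda\in\cY$ the fiber $Z_\lambda\subset\bR^D$ has codimension greater than $\dim\cY$, then $\bigcup_\lambda Z_\lambda$ has dimension less than $D$.
\end{quote}

\textbf{Gr\"obner bases.} Fix a monomial order. An ideal $I$ of finite colength and its initial ideal $\operatorname{in}(I)$ have the same colength. The reduced Gr\"obner basis of $I$ has one element for each minimal generator of $\operatorname{in}(I)$, namely that generator plus a combination of smaller standard monomials. In particular, a proper ideal of colength at most $k$ has a set of at most $\mu$ generators.

\textbf{The Loomis--Whitney inequality} \cite{LW}. If $G\subset\bN^{r+1}$ is finite and $\pi_i$ deletes the $i$th coordinate, then $|G|^r\leq\prod_{i=1}^{r+1}|\pi_iG|$.

\textbf{Bounded differences} (see \cite[Chapter 3]{BLM}). Suppose that a function of $d$ independent random variables changes by at most $1$ when one variable is changed. Then its variance is at most $d/4$.

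\textbf{Binomial coefficients.} The usual entropy estimates (see \cite[Chapter 10, \S11]{MS}) give, for $d,s\geq1$,
\begin{equation}\label{eq_binom}
(8d)^{-1/2}\,e^{d\,h(s/d)}\leq\binom{d+s}{d}\leq e^{d\,h(s/d)}.
\end{equation}
They also show that a $d$-element set has at most $e^{dH_2(\eta)}$ subsets of size at most $\eta d$, for $\eta\leq\frac12$.

The last result says that geometric distributions minimize the entropy of a thinning.

\begin{theorem}[De Palma, Trevisan and Giovannetti \cite{DTG}]\label{thm_thinning}
Let $X$ be an $\bN$-valued random variable with finite support and let $Y$ be its thinning. Then $H(Y)\geq h\big(\frac12h^{-1}(H(X))\big)$. Equivalently, $H(X)\leq\psi(H(Y))$.
\end{theorem}

\section{Collapsing measures and some useful lemmas}\label{sec_limits}

We begin with an estimate that is uniform as the points of $S$ collide. The expansion in its proof is the one behind Kergin interpolation \cite{MM}.

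\begin{lemma}\label{lem_kergin}
There is a constant $C=C(d,k)$ such that
$$|\lambda(F)|\leq C\|\lambda\|\,\|F\|_{C^{2k}}$$
for all $t\leq1$, $\lambda\in\cM(t)$ and $F\in C^{2k}(B(t))$.
\end{lemma}

\begin{proof}
Let $\lambda$ be nonnegative outside $S$. For $b\in B(t)$ we have
$$F(x)=F(b)+\sum_i(x_i-b_i)F_i(x),\qquad F_i(x):=\int_0^1\partial_iF(b+s(x-b))\,ds,$$
and $\|F_i\|_{C^{m-1}}\leq\|F\|_{C^m}$. Apply this to $F$, then to each $F_i$, and so on. Do it $2k$ times in all, using each point of $S$ twice as the point $b$. We get $F=P+E$, where $P\in\cP_{2k-1}$ has coefficients at most $C\|F\|_{C^{2k}}$, and $|E|\leq C\|F\|_{C^{2k}}w_S$.

The first term satisfies the required bound. Both $E$ and $w_S$ vanish on $S$, and $\lambda$ is nonnegative elsewhere. Hence $|\lambda(E)|\leq C\|F\|_{C^{2k}}\lambda(w_S)$. Finally $\lambda(w_S)\leq C\|\lambda\|$, since $w_S\in\cP_{2k}$ has bounded coefficients.
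\end{proof}

\begin{lemma}\label{lem_criterion}
Let $f=(f_1,\dots,f_N)$ be smooth on $B(t)$. Assume that for some $c>0$,
\begin{equation}\label{eq_criterion}
\max_i|\lambda(f_i)|\geq c\|\lambda\|\quad\text{for all }\lambda\in\cM(t).
\end{equation}
Then $f$ is an embedding, and every map sufficiently close to $f$ in $C^{2k}$ is $k$-neighborly.
\end{lemma}

\begin{proof}
Taking $\lambda=\delta_x-\delta_y$ shows that $f$ has a Lipschitz inverse, so it is an embedding. By Lemma \ref{lem_kergin}, every $\tilde f$ close enough to $f$ in $C^{2k}$ satisfies (\ref{eq_criterion}) with $c/2$ in place of $c$.

Fix such an $\tilde f$ and a set $S$ of $k$ points. Consider the vectors $\lambda(\tilde f)\in\bR^N$, where $\lambda$ is nonnegative outside $S$ and $\lambda(w_S)=1$. They form a convex set. For these measures $\|\lambda\|$ is bounded below, so the set is at positive distance from the origin. Hence some linear function $L$ is at least $1$ on it. Apply this to $\lambda=w_S(x)^{-1}\delta_x+s\delta_a$, with $x\notin S$, $a\in S$ and $s\in\bR$:
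$$w_S(x)^{-1}L(\tilde f(x))+sL(\tilde f(a))\geq1.$$
Since $s$ is arbitrary, $L\circ\tilde f=0$ on $S$. Also $L\circ\tilde f\geq w_S>0$ outside $S$.
\end{proof}

We now describe a set that contains all limits of collapsing measures. For a set $S$ of $k$ points let $W(S)\subset\cP_k$ be the space of polynomials that vanish on $S$. It has codimension $k$. The spaces $W(S)$ form a semi-algebraic subset of a Grassmannian, of dimension at most $kd$. Let $\cH$ consist of those spaces $W$ in its closure that lie in $\fm$ and contain all monomials of degree $k$. Then $\dim\cH\leq kd$. For $W\in\cH$, the ideal $I_W$ generated by $W$ satisfies $\fm^k\subset I_W\subset\fm$. Its colength is at most $k$, because $R=\cP_k+\fm^k$.

\begin{definition}[admissible functionals]\label{def_admissible}
A nonzero linear functional $\lambda$ on $R$ is \textit{admissible} if there is $W\in\cH$ such that, with $I=I_W$,
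\begin{equation}\label{eq_admissible}
\lambda(g^2)\geq0\text{ for all }g\in I,\qquad\text{and}\qquad\lambda(\fm I^2)=0.
\end{equation}
We denote the set of admissible functionals by $\cY$.
\end{definition}

Admissible functionals vanish on $\fm^{2k+1}$. So $\cY$ is a semi-algebraic subset of the finite-dimensional space $(R/\fm^{2k+1})^*$.

\begin{proposition}\label{prop_reduction}
Suppose that no admissible functional annihilates all of the polynomials $f_1,\dots,f_N$. Then $N(d,k)\leq N$.
\end{proposition}

\begin{proof}
It suffices to show that (\ref{eq_criterion}) holds for some $t$ and $c$, since $B(t)$ is diffeomorphic to $B(1)$. Assume that it does not. Then there are $\lambda_j\in\cM(1/j)$, nonnegative outside sets $S_j$ of $k$ points, such that $\|\lambda_j\|=1$ and $\lambda_j(f_i)\to0$ for every $i$.

By Lemma \ref{lem_kergin} the $\lambda_j$ are bounded on each polynomial. Passing to a subsequence, we may assume that $\lambda_j\to\lambda$ on every $\cP_s$ and that $W(S_j)\to W$. Then $\lambda\neq0$, and $\lambda$ annihilates every $f_i$. We show that $\lambda$ is admissible.

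The sets $S_j$ tend to the origin, so $W\subset\fm$. The products $\prod_{a\in S_j}(x_{i(a)}-a_{i(a)})$, for arbitrary indices $i(a)$, lie in $W(S_j)$. Hence $W$ contains every monomial of degree $k$, and $W\in\cH$.

Every $g\in I=I_W$ is a limit of polynomials $g_j$ of bounded degree that vanish on $S_j$. Therefore $\lambda(g^2)=\lim\lambda_j(g_j^2)\geq0$. For $u\in\fm$ we have
$$|\lambda_j(ug_j^2)|\leq\lambda_j(g_j^2)\cdot\max_{B(1/j)}|u|\longrightarrow0,$$
so $\lambda(ug^2)=0$. By polarization such products span $\fm I^2$. Thus $\lambda$ is admissible, contrary to the hypothesis.
\end{proof}

\section{Functionals that every stable embedding must detect}\label{sec_lower}

For $e\geq0$ and $r\geq1$ let
$$S_{e,r}:=\{\alpha\in\bN^e:|\alpha|\leq r-1\}\subset\bR^e,\qquad |S_{e,r}|=\binom{e+r-1}{e}.$$

\begin{lemma}\label{lem_simplex}
Every linear functional on the polynomials of degree at most $2r-1$ on $\bR^e$ is given by a finitely supported measure that is nonnegative outside $S_{e,r}$.
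\end{lemma}

\begin{proof}
The functionals of this kind form a convex cone. If it is not the whole dual space, it lies in a closed half-space. This gives a nonzero polynomial $P$ of degree at most $2r-1$ that is nonnegative on $\bR^e$ and vanishes on $S_{e,r}$. We show by induction on $e+r$ that no such $P$ exists.

If $e=0$ or $r=1$, then $P$ is a constant with a zero, so $P=0$. Otherwise the induction hypothesis for $(e-1,r)$ shows that $P$ vanishes on the hyperplane $x_e=0$. Since $P\geq0$, it follows that $P=x_e^2Q$ with $Q\geq0$ and $\deg Q\leq2r-3$. The polynomial $Q$ vanishes at the points of $S_{e,r}$ with $x_e\geq1$. These form a translate of $S_{e,r-1}$, so $Q=0$.
\end{proof}

\begin{proposition}\label{prop_lower}
Let $0\leq e\leq d$ and $r\geq1$, and assume that $\ell:=\binom{e+r-1}{e}\leq k$. Then every compact $d$-manifold $M$ satisfies
$$N(M,k)+1\geq\Big\lfloor\frac k\ell\Big\rfloor\binom{e+2r-1}{e}.$$
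\end{proposition}

\begin{proof}
We work in an interior chart and regard $\bR^e$ as a coordinate subspace of $\bR^d$. Choose distinct points $q,p_1,\dots,p_n$ in the chart, where $n=\lfloor k/\ell\rfloor$. Let $\Lambda$ be the span of the functionals
$$F\mapsto\partial^\alpha F(p_i)/\alpha!,\qquad 1\leq i\leq n,\quad\alpha\in\bN^e,\quad|\alpha|\leq2r-1.$$
Its dimension is $n\binom{e+2r-1}{e}$.

\textbf{Step 1: approximation by measures.} For each such $\alpha$ and each sign, Lemma \ref{lem_simplex} gives a finitely supported measure $\nu$, nonnegative outside $S_{e,r}$, with $\nu(x^\beta)=\pm\delta_{\alpha\beta}$ for $|\beta|\leq2r-1$. By Taylor's theorem, for smooth $F$,
$$\epsilon^{-|\alpha|}\int F(p_i+\epsilon x)\,d\nu(x)=\pm\,\partial^\alpha F(p_i)/\alpha!+O(\epsilon).$$
Every $\lambda\in\Lambda$ is a nonnegative combination of the signed derivatives on the right. So $\lambda$ is the limit, on each smooth function, of measures $\lambda_\epsilon$ that are nonnegative outside
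$$S_\epsilon:=\bigcup_{i=1}^n\,(p_i+\epsilon S_{e,r}).$$
This set has at most $k$ points, and it does not contain $q$ for small $\epsilon$.

\textbf{Step 2: perturbation.} Let $f:M\to\bR^N$ be smooth, with $N+1<\dim\Lambda$. Choose a nonzero $\lambda\in\Lambda$ that annihilates $1,f_1,\dots,f_N$, and take $\lambda_\epsilon$ from Step 1. Add $\epsilon\delta_q$ to $\lambda_\epsilon$, and then add the multiple of $\delta_{p_1}$ that makes $\lambda_\epsilon(1)=0$. This multiple tends to zero, and $p_1\in S_\epsilon$. So the conclusions of Step 1 still hold.

Choose a smooth function $g$ supported in the chart with $\lambda(g)=1$, and put
$$f^\epsilon:=f-\frac{\lambda_\epsilon(f)}{\lambda_\epsilon(g)}\,g.$$
Then $f^\epsilon\to f$ in $C^\infty$, and $\lambda_\epsilon(L\circ f^\epsilon)=0$ for every affine $L$. Enlarge $S_\epsilon$ to a set $S$ of $k$ points that omits $q$. If $L\circ f^\epsilon$ were zero on $S$ and positive elsewhere, we would have
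$$\lambda_\epsilon(L\circ f^\epsilon)\geq\epsilon L(f^\epsilon(q))>0.$$
Hence $f^\epsilon$ is not $k$-neighborly, and $f$ is not stably $k$-neighborly.
\end{proof}

\begin{remark}
The upper bounds in this paper allow all perturbations that are small in $C^{2k}$. The lower bounds need only small multiples of one smooth function. So the results are the same whichever $C^m$ topology, $2k\leq m\leq\infty$, is used to define stability.
\end{remark}

\section{The polynomial range}\label{sec_large}

The main result of this section is the following bound, which holds for all $d$ and $k$.

\begin{proposition}\label{prop_upper}
$N(d,k)\leq(k+1)\big(2k+16\mu(d,k)+1\big)$.
\end{proposition}

To $\lambda\in\cY$ we attach the symmetric bilinear form $(g,g')\mapsto\lambda(gg')$ on $R$. Its kernel is the ideal
$$J_\lambda:=\{g\in R:\lambda(gR)=0\}.$$
The \textit{rank} of $\lambda$ is the colength of $J_\lambda$, and $\cY_\rho$ is the set of admissible functionals of rank $\rho$. The rank takes finitely many values, all positive. By (\ref{eq_admissible}), the form is positive semidefinite on a subspace of codimension at most $k$. Hence
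\begin{equation}\label{eq_index}
\text{the form }\lambda(gg')\text{ has negative index at most }k.
\end{equation}

\begin{lemma}\label{lem_dimension}
$\dim\cY_\rho\leq4\rho\mu$.
\end{lemma}

\begin{proof}
\textbf{A. Assume $\rho\leq k$.} There are finitely many possibilities for $\operatorname{in}(J_\lambda)$, so we may fix it. The reduced Gr\"obner basis of $J_\lambda$ is given by at most $\rho\mu$ coefficients. Division by this basis expresses each value $\lambda(x^\alpha)$ as a fixed polynomial in these coefficients and in the values of $\lambda$ on the $\rho$ standard monomials. Therefore $\dim\cY_\rho\leq\rho\mu+\rho$.

\textbf{B. Assume $\rho>k$.} Fix $W\in\cH$ and generators $g_1,\dots,g_\mu$ of $I=I_W$, with repetitions if necessary. The $R/I$-module $I/I^2$ has $\mu$ generators, so $\dim R/I^2\leq k(1+\mu)$.

On the space of functionals that annihilate $\fm I^2$, consider the linear map
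$$\lambda\mapsto\big(\lambda(g_ag_b)\big)_{a,b\leq\mu}.$$
The products $g_ag_b$ span $I^2$ modulo $\fm I^2$. So the kernel of this map is $(R/I^2)^*$. The map sends functionals of rank $\rho$ to symmetric matrices of rank at most $\rho$, and these form a set of dimension at most $\rho\mu$. Letting $W$ vary and using (\ref{eq_mu_trivial}), we get
$$\dim\cY_\rho\leq kd+k(1+\mu)+\rho\mu\leq4\rho\mu.\qedhere$$
\end{proof}

A functional of high rank belongs to a large family, but it also imposes many conditions on an isotropic tuple. The next lemma balances these two effects.

\begin{lemma}\label{lem_features}
Let $n=k+8\mu+1$. There are $\phi_1,\dots,\phi_n\in\cP_{2k}$ such that the matrix $\big(\lambda(\phi_a\phi_b)\big)_{a,b\leq n}$ is nonzero for every $\lambda\in\cY$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\cY_\rho$. If the matrix vanishes, the images of the $\phi_a$ span a totally isotropic subspace of $R/J_\lambda$. The form on $R/J_\lambda$ is nondegenerate. So by (\ref{eq_index}) this subspace has dimension at most
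$$j:=\min\{k,\lfloor\rho/2\rfloor\}.$$
The map $\cP_{2k}\to R/J_\lambda\cong\bR^\rho$ is onto, since $\fm^{2k+1}\subset J_\lambda$. The $\rho\times n$ matrices of rank at most $j$ have codimension $(\rho-j)(n-j)$. Hence the tuples for which the matrix vanishes have codimension at least
$$(\rho-j)(n-j)\geq\frac\rho2\,(n-k)>4\rho\mu\geq\dim\cY_\rho$$
in $(\cP_{2k})^n$. Apply $(\ast)$ to each of the finitely many sets $\cY_\rho$.
\end{proof}

We cannot afford all the products $\phi_a\phi_b$. By (\ref{eq_index}) we need only about $2kn$ combinations of them. The following lemma is a real symmetric version of the constructions in \cite{CMW,Ch}.

\begin{lemma}\label{lem_antidiagonal}
Let $A$ be a nonzero real symmetric $n\times n$ matrix such that
\begin{equation}\label{eq_antidiagonal}
\sum_{a+b=s}(a-b)^{2i}A_{ab}=0\qquad\text{for all }2\leq s\leq2n\text{ and }0\leq i\leq k,
\end{equation}
where $0^0=1$. Then $A$ has at least $k+1$ negative eigenvalues.
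\end{lemma}

\begin{proof}
Let $s$ be the least integer such that $A_{ab}\neq0$ for some $a+b=s$. The numbers $(a-b)^2$ with $a+b=s$ and $a\leq b$ are distinct. So (\ref{eq_antidiagonal}) is a Vandermonde system of $k+1$ equations for the corresponding entries, counted twice when $a<b$. At least $k+2$ of these entries must be nonzero. Hence there are indices $a_1<\dots<a_{k+1}<s/2$ with $A_{a_i,s-a_i}\neq0$.

By the minimality of $s$, we have $A_{a_i,a_j}=0$ for all $i,j$, and $A_{a_i,s-a_j}=0$ for $i<j$. So the principal submatrix on the indices $a_i$ and $s-a_i$ has the form
$$\begin{pmatrix}0&T\\T^{t}&*\end{pmatrix},$$
with $T$ triangular and invertible. This matrix is nondegenerate and has an isotropic subspace of half its size. Its signature is therefore $(k+1,k+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_upper}]
Take $\phi_1,\dots,\phi_n$ from Lemma \ref{lem_features}, and consider the $(k+1)(2n-1)$ polynomials
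$$f_{s,i}:=\sum_{a+b=s}(a-b)^{2i}\phi_a\phi_b,\qquad2\leq s\leq2n,\quad0\leq i\leq k.$$
Suppose that $\lambda\in\cY$ annihilates them all. Then the nonzero matrix $\big(\lambda(\phi_a\phi_b)\big)$ satisfies (\ref{eq_antidiagonal}), so it has $k+1$ negative eigenvalues. This contradicts (\ref{eq_index}). Proposition \ref{prop_reduction} now gives the bound.
\end{proof}

Sharp bounds for the number of generators of an ideal are known, see \cite{ERV}. The following weaker estimate has a short proof and is all that we need.

\begin{lemma}\label{lem_generators}
$\mu(d,k)\leq d^r+k^{1+1/r}$ for every integer $r\geq1$.
\end{lemma}

\begin{proof}
Let $I$ be a proper monomial ideal of colength at most $k$. Multiply each minimal generator of degree at most $r$ by a power of $x_d$, to bring its degree to $r$. This map is injective, because no minimal generator divides another. So there are at most $d^r$ such generators.

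For the others, write monomials as nondecreasing words in the letters $1,\dots,d$. Given a word $c$, possibly empty, let $G_c$ be the set of words $v$ of length $r+1$ such that $cv$ is nondecreasing and is a minimal generator. Let $T_c$ be the set of words $v$ of length $r$ such that $cv$ is nondecreasing and standard.

A standard monomial determines its $c$, so $\sum_c|T_c|\leq k$. Deleting any letter from an element of $G_c$ gives an element of $T_c$. The Loomis--Whitney inequality therefore gives $|G_c|\leq|T_c|^{1+1/r}$. Summing over $c$, we find at most $k^{1+1/r}$ minimal generators of degree greater than $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
Put $K=d^r+k^{1+1/r}$, so that $K\geq k+1$.

\textbf{The upper bound.} Proposition \ref{prop_upper} and Lemma \ref{lem_generators} give
$$N(d,k)\leq2k\,(2K+16K)=36kK.$$
A closed $d$-manifold $M$ embeds in the interior of the $(2d+1)$-ball. Using a tubular neighborhood, $C^m$-small functions on $M$ extend to $C^m$-small functions on the ball. So a stably $k$-neighborly embedding of the ball restricts to one of $M$. Lemma \ref{lem_generators} holds for every $r$, so
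$$N(M,k)\leq N(2d+1,k)\leq36k\big((2d+1)^r+k^{1+1/r}\big)\leq36\cdot3^rkK.$$

\textbf{The lower bound.} Let $M$ be the ball or a closed $d$-manifold. For $e\geq0$ and $s\geq1$ we have $\binom{e+s-1}{e}\leq(e+1)^{s-1}$, and
$$\binom{e+2s-1}{e}\Big/\binom{e+s-1}{e}=\prod_{i=s}^{2s-1}\Big(1+\frac ei\Big)\geq\Big(\frac{e+1}{2s}\Big)^s.$$
Also $\lfloor y\rfloor\geq y/2$ for $y\geq1$. So Proposition \ref{prop_lower} gives
$$N(M,k)+1\geq\frac k2\Big(\frac{e+1}{2s}\Big)^s\qquad\text{whenever }e\leq d\text{ and }(e+1)^{s-1}\leq k.$$
Use this with $(e+1,s)=(d,r)$, and with $(e+1,s)=(\lfloor k^{1/r}\rfloor,r+1)$. Both choices are allowed because $d^{r-1}\leq k<d^r$. We obtain
$$N(M,k)+1\geq\frac k2\,(4r+4)^{-r-1}\max\{d^r,\,k^{1+1/r}\}\geq2c_rkK.$$
Since $N(M,k)\geq1$, the theorem follows.
\end{proof}

\section{The subpolynomial range}\label{sec_small}

When $d$ is small, generic linear combinations do better than Proposition \ref{prop_upper}. Let $Q(d,k)$ be the largest colength of $I^2$, where $I$ is a monomial ideal of colength at most $k$.

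\begin{lemma}\label{lem_generic}
$N(d,k)\leq kd+d\,Q(d,k)+2$.
\end{lemma}

\begin{proof}
Let $I=I_W$ and $I_0=\operatorname{in}(I)$. The initial ideal of $\fm I^2$ contains $\fm I_0^2$. Every nonconstant monomial outside $\fm I_0^2$ is a variable times a monomial outside $I_0^2$. Hence $\dim R/\fm I^2\leq1+dQ(d,k)$, and so
$$\dim\cY\leq kd+1+dQ(d,k).$$
The $N$-tuples in $\cP_{2k}$ annihilated by a given $\lambda\in\cY$ form a subspace of codimension $N$. Apply $(\ast)$ with $N=kd+dQ(d,k)+2$, and then Proposition \ref{prop_reduction}.
\end{proof}

To estimate $Q(d,k)$ we need some properties of $\psi$. Write $t=h(x)$ and $u=\log(1+\frac1{2x})$. Since $h'(x)=\log(1+\frac1x)$, we have
$$\psi'(t)=\frac{2u}{\log(2e^u-1)}.$$
The denominator is concave in $u$ and vanishes at $u=0$. Its slope decreases from $2$ to $1$. As $u$ decreases with $t$, it follows that
\begin{equation}\label{eq_psi}
\psi\text{ is concave},\qquad\psi(0)=0,\qquad1\leq\psi'\leq2,\qquad\lim_{t\to0}\psi(t)/t=2.
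\end{equation}
We put $\Psi(t):=d\,\psi(t/d)$. Then $\Psi$ is $2$-Lipschitz and $\Psi(t)-t$ is nondecreasing.

The next proof uses the blowing-up argument of information theory \cite{AGK}.

\begin{lemma}\label{lem_splitting}
Let $T\geq2$ be an integer. Let $E\subset\{0,\dots,T-1\}^d$ be nonempty and let $\Delta\subset\bN^d$ be finite. Assume that whenever $\beta,\beta'\in\bN^d$ and $\beta+\beta'\in E$, at least one of $\beta,\beta'$ lies in $\Delta$. Then
$$\log|E|\leq\Psi(\log|\Delta|)+o(d)\qquad\text{as }d\to\infty,$$
where the error term depends only on $T$ and $d$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\subset\{0,\dots,T-1\}^d$ and that $d\geq4$. Let $X$ be uniformly distributed on $E$, and let $Y$ be its thinning. Apply Theorem \ref{thm_thinning} conditionally on $X_{<i}=(X_1,\dots,X_{i-1})$. By the concavity and monotonicity of $\psi$,
$$H(X_i\mid X_{<i})\leq\psi\big(H(Y_i\mid X_{<i})\big)\leq\psi\big(H(Y_i\mid Y_{<i})\big).$$
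The second inequality holds because $Y_i$ and $Y_{<i}$ are independent given $X_{<i}$. Summing over $i$ and using concavity again,
\begin{equation}\label{eq_tensor}
\log|E|=H(X)\leq\Psi(H(Y)).
\end{equation}

Let $D$ be the Hamming distance from $Y$ to $\Delta$. Given $X$, the vectors $Y$ and $X-Y$ have the same distribution, and one of them lies in $\Delta$. So $D=0$ with conditional probability at least $\frac12$. The conditional variance of $D$ is at most $d/4$. Hence $\frac12\,\mathbb E(D\mid X)^2\leq d/4$, and $\mathbb ED\leq\sqrt d$.

Let $Y^*$ be a point of $\Delta$ nearest to $Y$. The average over $i$ of the probabilities that $Y_i\neq Y_i^*$ is at most $d^{-1/2}$. Fano's inequality and the concavity of $H_2$ give
$$H(Y)\leq H(Y^*)+\sum_iH(Y_i\mid Y_i^*)\leq\log|\Delta|+d\,H_2(d^{-1/2})+\sqrt d\,\log T.$$
Insert this in (\ref{eq_tensor}) and recall that $\Psi$ is $2$-Lipschitz.
\end{proof}

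\begin{proposition}\label{prop_square}
We always have $Q(d,k)\leq2^dk$. If $d\to\infty$ and $\log k\leq Cd$ for a fixed $C$, then
$$\log Q(d,k)\leq\Psi(\log k)+o(d).$$
\end{proposition}

\begin{proof}
Let $I$ be a monomial ideal of colength at most $k$. Let $\Delta$ and $E$ be the sets of exponents of the monomials outside $I$ and outside $I^2$, respectively. If $\alpha\in E$, then $\lfloor\alpha/2\rfloor\in\Delta$, where the integer part is taken in each coordinate. This proves the first claim.

All divisors of a standard monomial are standard, so we also have
$$\prod_i\big(1+\lfloor\alpha_i/2\rfloor\big)\leq k\qquad\text{for }\alpha\in E.$$
Fix an integer $T$ so large that $\eta:=C/\log(T+1)\leq\frac12$. Then for $\alpha\in E$ the set $U=\{i:\alpha_i\geq2T\}$ has at most $\eta d$ elements. Divide $E$ into classes according to $U$ and the parities of the $\alpha_i$ with $i\in U$. There are at most $e^{d(H_2(\eta)+\eta)}$ classes.

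Fix one class. Its elements can be written uniquely as $\alpha=2\beta+\sigma+\alpha'$. Here $\sigma$ is the fixed parity vector, $\beta$ and $\sigma$ are supported on $U$, and $\alpha'\in\{0,\dots,2T-1\}^d$ is supported outside $U$. Let $E_\beta$ be the set of $\alpha'$ that occur with a given $\beta$, and put
$$\Delta_\beta:=\{\gamma\in\bN^d:\gamma\text{ is supported outside }U\text{ and }\beta+\gamma\in\Delta\}.$$
Then $\sum_\beta|\Delta_\beta|\leq k$.

If $\gamma+\gamma'\in E_\beta$, then $x^{\beta+\gamma}x^{\beta+\gamma'}\notin I^2$. So one of $\gamma,\gamma'$ lies in $\Delta_\beta$. Thus Lemma \ref{lem_splitting} applies to each nonempty $E_\beta$. As $\Psi(t)-t$ is nondecreasing, it gives
$$|E_\beta|\leq|\Delta_\beta|\exp\big(\Psi(\log k)-\log k+o(d)\big),$$
uniformly in the class and in $\beta$. Summing over $\beta$ and over the classes,
$$\log|E|\leq\Psi(\log k)+d\big(H_2(\eta)+\eta\big)+o(d).$$
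Finally, $\eta$ tends to zero as $T$ grows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_small}]
Let $x=h^{-1}(d^{-1}\log k)$, so that $\Psi(\log k)=d\,h(2x)$.

\textbf{The lower bound.} We have $d\,h(1/d)\leq\log(4d)<\log k$ for large $k$, and so $xd>1$. Put $r=\lfloor xd\rfloor+1$. By (\ref{eq_binom}), $\binom{d+r-1}{d}\leq k$. Moreover $2r-1\geq2xd-1\geq1$, and $h'\leq\log(1+d)$ on $[1/d,\infty)$. Hence
$$d\,h\Big(\frac{2r-1}{d}\Big)\geq d\,h(2x)-\log(1+d).$$
Proposition \ref{prop_lower} with $e=d$, together with (\ref{eq_binom}), now gives
$$N(d,k)+1\geq\binom{d+2r-1}{d}\geq\frac{e^{\Psi(\log k)}}{(d+1)\sqrt{8d}}.$$
The denominator is $k^{o(1)}$.

\textbf{The upper bound.} It suffices to treat subsequences along which $d/\log k$ tends to a limit $c\in[0,\infty]$. Recall from (\ref{eq_psi}) that $\Psi(\log k)\geq\log k$.
\begin{itemize}
\item If $c=0$, then Lemma \ref{lem_generic} and the bound $Q(d,k)\leq2^dk$ give $\log N(d,k)\leq(1+o(1))\log k$.
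\item If $0<c<\infty$, then $d\to\infty$ and $o(d)=o(\log k)$. The bound follows from Lemma \ref{lem_generic} and Proposition \ref{prop_square}.
\item If $c=\infty$, then $\Psi(\log k)=(2+o(1))\log k$ by (\ref{eq_psi}). Proposition \ref{prop_upper} and (\ref{eq_mu_trivial}) give $N(d,k)=O(k^2d)=k^{2+o(1)}$.
\end{itemize}
In each case $\log N(d,k)\leq\Psi(\log k)+o(\log k)$.
\end{proof}

\end{document}
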